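# Double dimer formulas for all super λ-lengths, μ-invariants and closed curves on marked surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musiker, Ovenhouse and Zhang expanded the super λ-lengths of a polygon, and the μ-invariants of triangles having a side in the initial triangulation, as sums over double dimer covers. We give such a formula for the μ-invariant of every triangle, the λ-length of every arc, and the supertrace of every closed curve, on every marked surface and for every spin structure. We deduce a Laurent phenomenon for all even and odd variables. For unpunctured surfaces with at least two marked points, we prove that these variables generate the ring of all universally Laurent elements. We also determine exactly when the signs in the expansions are unavoidable, for μ-invariants of polygons and for λ-lengths of unpunctured surfaces.

## 1. Introduction

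Penner and Zeitlin [PZ] give coordinates on decorated super Teichmüller space. There is an even λ-length for each edge of a triangulation $T$ and an odd μ-invariant for each triangle. We want to express the coordinates of any other triangulation in terms of those of $T$.

### Previous results

* The main theorem of [MOZ2, Theorem 6.2] concerns polygons. Part (a) expands each λ-length over the double dimer covers of a snake graph. Part (b) does the same for μ-invariants of triangles with a side in $T$.
* The $T$-path formula [MOZ1] and the matrix formula [MOZ3] cover the same quantities. Çanakçı, Fedele, Garcia Elsener and Serhiyenko [CFGS] interpret part (a) by representation theory.
* Musiker [Mus] observes that λ-lengths on any surface can be computed in the universal cover. He proves signed double dimer formulas for the once-punctured torus with one spin structure and for certain annuli. Other annuli are left conjectural there.
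* Bittmann, Jouteur, Kantarcı Oğuz, Molander and Yıldırım [BJKMY] prove positivity for that torus when the initial λ-lengths equal 1.

Question 8.1 of [MOZ1] asks for the μ-invariant of a triangle with no side in $T$. Question 8.2 of [MOZ1] and the last question of [MOZ2] ask for formulas on general surfaces.

### New results

1. Theorem 1 extends part (a) to all surfaces and spin structures. That some signed formula exists follows from the observation in [Mus]. The new point is an explicit local sign rule.
2. Theorem 2, the central result, extends part (b) to **all triangles**. It is new already for the hexagon. Theorems 1 and 2 together answer the three questions above.
3. Theorem 3 gives a double dimer formula for closed curves.
4. Theorem 4 proves the Laurent phenomenon for all these quantities. It also proves a super version of Muller's theorem [Mul] that the cluster algebra of an unpunctured surface with at least two marked points equals its upper cluster algebra.
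5. Theorem 5 shows that signs are necessary. In particular, the two unpunctured cases with positive expansions in [MOZ2] are the only ones.

The invariant bilinear and trilinear forms used below appear in Garoufalidis–Yoon [GY]. Our framings are modelled on the flat connection of [MOZ3], and the transfer matrix method follows [MW, MOZ3]. The proof of Theorem 4(b) adapts Muller's localization argument. Arcs are ordinary, not tagged.

## 2. Statements

### 2.1 Seeds

Let $S$ be a compact connected oriented surface with marked points, at least one on each boundary component, that admits an ideal triangulation. Punctures and self-folded triangles are allowed.

We work in $\Lambda=\Lambda_0\oplus\Lambda_1$, the algebra of real-analytic functions of the initial λ-lengths tensored with an exterior algebra. The exterior generators are the initial μ-invariants and infinitely many spare ones. The *body* of an element is its part of exterior degree zero. An even element is *positive* if its body is a positive function. It then has an inverse and a unique positive square root.

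A *seed* consists of a triangulation $T$, an orientation of its interior edges, a positive λ-length for each edge, and an odd element $\theta_t$ for each triangle. The orientation represents the spin structure. Boundary orientations do not enter the relations and are omitted. We use the same letter for an edge and its λ-length. For a triangle $t$ with sides $a,b,c$, put
$$W_t=\sqrt{abc}\,\theta_t .$$

There are two moves on seeds.

* A *gauge move* reverses the sides of a triangle $t$ and negates $\theta_t$.
* A *flip* acts on a quadrilateral with vertices $i,j,k,l$ in counterclockwise order, sides $a=il$, $b=lk$, $c=kj$, $d=ji$, and diagonal $e$ oriented $i\to k$. It replaces $e$ by $f$, oriented $j\to l$, and reverses $b$. The new coordinates are given by

$$ef=ac+bd+\frac{W_{ijk}W_{ikl}}{e},\qquad eW_{ijl}=aW_{ijk}+dW_{ikl},\qquad eW_{jkl}=bW_{ijk}-cW_{ikl}. \tag{1}$$

These are the super Ptolemy relations (1), (2\*), (3\*) of [MOZ2], written in terms of $W$. Any two triangulations are connected by flips [H].

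Lift the seed to the universal cover of $S$ minus its marked points. The lifted triangulation $\widetilde T$ has a tree as dual graph, so any finite set of its vertices lies in a finite triangulated polygon. Flipping inside such a polygon defines $\lambda(p,q)$ and $W(p_1,p_2,p_3)$ for distinct vertices.

Proposition 7 shows that these are well defined, with $W$ defined up to sign, as gauge moves force. It also shows that every arc or ideal triangle of $S$ has the same value as its lifts. The μ-invariant of a triangle is therefore
$$\pm\, W(p_1,p_2,p_3)\big/\sqrt{\lambda(p_1,p_2)\lambda(p_2,p_3)\lambda(p_3,p_1)} .$$

### 2.2 Arcs

Let $\gamma$ be the path from $p$ to $q$ in $\widetilde T$. Suppose it crosses the edges $e_1,\dots,e_m$ and the triangles $t_0,\dots,t_m$. Write $\theta_k=\theta_{t_k}$ and $\operatorname{cross}(\gamma)=e_1\cdots e_m$. Let $l_k$ and $r_k$ be the left and right endpoints of $e_k$, as seen along $\gamma$.

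The *snake graph* $G_\gamma$ has the disjoint layers of vertices
$$\{p\},\ \{l_1,r_1\},\ \dots,\ \{l_m,r_m\},\ \{q\},$$
numbered $0,\dots,m+1$. The vertices in layers $k$ and $k+1$ are copies of vertices of $t_k$. Join a vertex of layer $k$ to one of layer $k+1$ when they are copies of different vertices, and label this edge by the corresponding side of $t_k$. This is the snake graph of [MS, MOZ2], with $l_kr_k$ the undrawn diagonal of tile $k$. If $pq$ is an edge of $\widetilde T$, then $G_\gamma$ is that single edge and $\operatorname{cross}(\gamma)=1$.

Define two kinds of signs.

* $\varepsilon_k=1$ if $e_k$ is oriented from left to right, and $\varepsilon_k=-1$ otherwise.
* $\tau_k=1$ if $e_k$ and $e_{k+1}$ share their left endpoint (a *left turn*), and $\tau_k=-1$ otherwise.

For $i<j$ put
$$\operatorname{sg}(i,j)=\prod_{i<k\le j}\varepsilon_k\prod_{i<k<j}\tau_k .$$

A *double dimer cover* $M$ is a multiset of edges covering each vertex twice. Let $D(\gamma)$ be the set of these covers of $G_\gamma$. Each cover consists of doubled edges and cycles. A cycle enclosing the tiles $i+1,\dots,j$ has weight $\operatorname{sg}(i,j)\,\theta_i\theta_j$. This weight does not change when $\gamma$ is reversed, because an odd number of signs change and the two odd factors are exchanged.

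Let $x(M)$ be the product of the square roots of the labels in $M$, with multiplicity. Let $\operatorname{wt}(M)$ be $x(M)$ times the weights of all cycles of $M$.

**Theorem 1.** *For every surface, every seed and all $p\ne q$,*
$$\lambda(p,q)=\frac1{\operatorname{cross}(\gamma)}\sum_{M\in D(\gamma)}\operatorname{wt}(M).$$

### 2.3 Triangles

Let $p_1,p_2,p_3$ be distinct vertices of $\widetilde T$ in clockwise order, with indices modulo 3. There is a unique triangle $\Delta$ of $\widetilde T$, with clockwise vertices $o_1,o_2,o_3$, such that each $p_i$ lies in the half-open clockwise interval $[o_{i+1},o_{i-1})$. Indeed, in a large triangulated polygon, regard the three boundary sides starting clockwise at the $p_i$ as leaves of the dual tree. The condition says that $\Delta$ is their median.

Let $x_i$ be the side of $\Delta$ opposite $o_i$, and let $\gamma_i$ be the path from $p_i$ to $o_i$. If $p_i=o_{i+1}$, then $\gamma_i$ is a side of $\Delta$, and we call it *trivial*. Otherwise $\Delta$ is the last triangle of $\gamma_i$.

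For $M_i\in D(\gamma_i)$, let $n(M_i)\in\{0,1,2\}$ be the number of dimers at $o_i$ labelled by the side $o_io_{i-1}$. A cycle passes through $o_i$ exactly when $n(M_i)=1$. Define $\operatorname{wt}^\circ(M_i)$ like $\operatorname{wt}(M_i)$, but omit the final factor $\theta_\Delta$ from the weight of that cycle.

**Theorem 2.** *For every surface, every seed and all $p_1,p_2,p_3$ as above,*
$$\pm W(p_1,p_2,p_3)=\frac{\displaystyle\sum_{M_1,M_2,M_3}K\big(n(M_1),n(M_2),n(M_3)\big)\,\operatorname{wt}^\circ(M_1)\operatorname{wt}^\circ(M_2)\operatorname{wt}^\circ(M_3)}{\sqrt{x_1x_2x_3}\;\operatorname{cross}(\gamma_1)\operatorname{cross}(\gamma_2)\operatorname{cross}(\gamma_3)},$$
*where $M_i$ runs over $D(\gamma_i)$ and $K$ is given by this table.*

| argument | $K$ |
|---|---|
| 000, 112, 211, 101 | $\theta_\Delta$ |
| 222, 110, 011, 121 | $-\theta_\Delta$ |
| cyclic rotations of 100, 102, 122 | $1$ |
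| 111 | $-2$ |
| the other nine | $0$ |

Thus a triple of covers contributes exactly when each side of $\Delta$ is used by some dimer at $o_1$, $o_2$ or $o_3$. When two of the $\gamma_i$ are trivial, the sum involves one snake graph and has the form of [MOZ2, Theorem 6.2(b)].

**Example.** Triangulate a hexagon by a counterclockwise oriented central triangle and three ears. Let the ears have tips $p_i$ and μ-invariants $\eta_i$. Each of the 18 nonzero entries of $K$ gives one term. When all initial λ-lengths equal 1, the sum is $3(\eta_1+\eta_2+\eta_3)-2\eta_1\eta_2\eta_3$.

### 2.4 Closed curves

Let $\gamma$ be a closed curve that is not contractible in $S$ minus its marked points. Put it in minimal position with respect to $T$. A lift crosses edges $e_k$, $k\in\mathbb Z$, and the corresponding deck transformation $g$ sends $e_k$ to $e_{k+m}$. The lift has a bi-infinite snake graph, whose quotient by $g$ is the band graph of $\gamma$.

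Let $D^\circ(\gamma)$ be the set of $g$-invariant double dimer covers that have two dimers between any two consecutive layers and contain no infinite path. Compute $\operatorname{wt}$ and $\operatorname{cross}$ over one period, and put
$$h=\prod_{k=1}^m\varepsilon_k\tau_k .$$
Let $\rho$ be the $\mathrm{OSp}(1|2)$ holonomy of the seed, constructed in Section 3. The supertrace $\operatorname{str}$ is normalized so that the identity has supertrace $2-1=1$.

**Theorem 3.**
$$h\,\big(\operatorname{str}\rho(g)+1\big)=\frac1{\operatorname{cross}(\gamma)}\sum_{M\in D^\circ(\gamma)}\operatorname{wt}(M).$$

For the core of the annulus in [MOZ2, §11], with unit λ-lengths, the sum is $3+2\sigma\theta$. This is the coefficient in the linear recurrence found there for super Fibonacci numbers.

### 2.5 Laurent phenomenon and signs

For a triangulation $T$, let $\mathcal L_T\subset\Lambda$ be the ring generated over $\mathbb Z$ by the $e^{\pm1}$ and the $W_t$, for the edges $e$ and triangles $t$ of $T$. Put $\mathcal U=\bigcap_T\mathcal L_T$. Let $\mathcal A$ be the ring generated by the λ-lengths and the $W_t$ of all triangulations, together with the inverses of the boundary λ-lengths.

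**Theorem 4.**

*(a) For every surface and spin structure, $\mathcal U$ contains all $\lambda(p,q)$, all $W(p_1,p_2,p_3)$ and all $\operatorname{str}\rho(g)$. In particular $\mathcal A\subseteq\mathcal U$.*

*(b) If $S$ is unpunctured and has at least two marked points, then $\mathcal A=\mathcal U$.*

Expand an element in monomials in the initial $\theta_t$. Call it *sign-coherent* if the coefficient of each such monomial is a Laurent polynomial in the $\sqrt e$ whose terms all have the same sign. An element that is not sign-coherent cannot be made positive by gauge moves or by reordering odd variables.

**Theorem 5.**

*(a) For a polygon, the sums in Theorems 1 and 2 have no cancellation, and every λ-length is sign-coherent. The element $W(p_1,p_2,p_3)$ is sign-coherent if and only if no triangle of $T$ has vertices strictly interlacing $p_1,p_2,p_3$.*

*(b) Let $S$ be unpunctured, and neither a polygon nor the annulus with two marked points. Then for every triangulation $T$ there is a simple arc whose λ-length is not sign-coherent for any orientation of $T$.*

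*(c) For the annulus with two marked points, every λ-length is sign-coherent when the core has $h=1$.*

## 3. Framings

Let $V=\Lambda_0^2\times\Lambda_1$, with elements $v=(X_v,Y_v,\xi_v)$. Put $[u,v]=X_uY_v-Y_uX_v$, and define
$$\langle u,v\rangle=[u,v]-\xi_u\xi_v,\qquad W(u,v,w)=\xi_u[v,w]+\xi_v[w,u]+\xi_w[u,v]-2\xi_u\xi_v\xi_w .$$
Both forms are alternating and $\Lambda_0$-multilinear. Our model of $\mathrm{OSp}(1|2)$ is the group $\mathcal G$ generated by $\mathrm{SL}_2(\Lambda_0)$, acting on $(X,Y)$, and the maps
$$g_\eta(X,Y,\xi)=(X+\xi\eta,\ Y,\ \xi+Y\eta),\qquad \eta\in\Lambda_1 .$$

**Lemma 6.** *Both forms are $\mathcal G$-invariant. Suppose $e=\langle P,Q\rangle$ is invertible. Then a unique element of $\mathcal G$ sends $P,Q$ to $(1,0,0),(0,e,0)$. The map $v\mapsto(\langle P,v\rangle,\langle Q,v\rangle,W(P,Q,v))$ is a bijection of $V$, and*
$$e\langle u,v\rangle=\langle P,u\rangle\langle Q,v\rangle-\langle Q,u\rangle\langle P,v\rangle-\tfrac1e\,W(P,Q,u)\,W(P,Q,v), \tag{2}$$
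$$e\,W(P,u,v)=\langle P,u\rangle\, W(P,Q,v)-\langle P,v\rangle\, W(P,Q,u). \tag{3}$$

*Proof.* Invariance under $\mathrm{SL}_2$ is clear. Under $g_\eta$, both $[u,v]$ and $\xi_u\xi_v$ increase by $(\xi_uY_v-Y_u\xi_v)\eta$. Put $\Sigma=\sum_{\rm cyc}Y_u\xi_v\xi_w$. Since $\sum_{\rm cyc}Y_u[v,w]=0$, the sum $\sum_{\rm cyc}\xi_u[v,w]$ increases by $2\Sigma\eta$. The product $\xi_u\xi_v\xi_w$ increases by $\Sigma\eta$. This proves invariance.

The element $[P,Q]=e+\xi_P\xi_Q$ is invertible. So $\mathrm{SL}_2$ moves $P$ to $(0,1,\xi_P)$, then $g_{-\xi_P}$ moves it to $(0,1,0)$, and $\mathrm{SL}_2$ moves it to $(1,0,0)$. Now $Q=(X,e,\xi)$. The map $g_{-\xi/e}$ followed by a shear fixes $P$ and moves $Q$ to $(0,e,0)$.

In this position
$$\langle P,v\rangle=Y_v,\qquad \langle Q,v\rangle=-eX_v,\qquad W(P,Q,v)=e\xi_v,\qquad W(P,u,v)=Y_u\xi_v-Y_v\xi_u .$$
Bijectivity, (2) and (3) follow. An element of $\mathcal G$ fixing $P$ and $Q$ fixes the three coordinates of every $v$, so it is the identity. ∎

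A *framing* of a seed assigns a vector in $V$ to each corner of each triangle of $\widetilde T$, subject to two conditions.

* **(F1)** If $U_1,U_2,U_3$ are the corner vectors of $t$ in clockwise order, then $\langle U_i,U_{i+1}\rangle$ is the λ-length of the side joining these corners, and $W(U_1,U_2,U_3)=W_t$.
* **(F2)** Two triangles sharing an edge have equal vectors at its tail and opposite vectors at its head.

By Lemma 6, two corner vectors with the correct pairing extend uniquely to a triple satisfying (F1). Condition (F2) then gives two corner vectors of each adjacent triangle. They have the correct pairing, because one vector is negated and the clockwise order is reversed. The dual graph is a tree, so a framing exists and is unique up to a unique element of $\mathcal G$.

In particular, each deck transformation $g$ determines an element $\rho(g)\in\mathcal G$ sending the vector at each corner to the vector at its $g$-translate. This is the holonomy. By (F2), all corners at a vertex $p$ carry the same vector $u_p$ up to sign.

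**Proposition 7.** *After a gauge move or a flip, the new seed has a framing with the same vectors $\pm u_p$ and the same holonomy. Hence any sequence of moves, on $S$ or on a polygon in $\widetilde T$, gives*
$$\lambda(p,q)=\pm\langle u_p,u_q\rangle,\qquad W(p_1,p_2,p_3)=\pm W(u_{p_1},u_{p_2},u_{p_3}).$$
*The first sign is determined by positivity.*

*Proof.* For a gauge move at $t$, negate the three vectors in each lift of $t$.

For a flip, work in each lift of the quadrilateral. Write the corner vectors of $ijk$ as $(u_i,u_j,u_k)$ and those of $ikl$ as $(u_i,-u_k,u_l)$. By (F1),
$$\langle u_i,u_k\rangle=e,\quad \langle u_i,u_l\rangle=a,\quad\langle u_k,u_l\rangle=b,\quad\langle u_k,u_j\rangle=c,\quad\langle u_j,u_i\rangle=d,$$
$$W(u_i,u_k,u_j)=W_{ijk},\qquad W(u_i,u_k,u_l)=W_{ikl}.$$
Apply (2) and (3) with $(P,Q)=(u_i,u_k)$, and (3) with $(P,Q)=(u_k,u_i)$. This gives
$$e\langle u_l,u_j\rangle=ac+bd+W_{ijk}W_{ikl}/e,$$
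$$eW(u_i,u_l,u_j)=aW_{ijk}+dW_{ikl},\qquad eW(u_k,u_l,u_j)=bW_{ijk}-cW_{ikl}.$$

Give $ijl$ the vectors $(u_i,u_j,u_l)$, and give $jkl$ the vectors $(u_j,u_k,-u_l)$. Comparison with (1) proves (F1). Condition (F2) holds on $f$ with the orientation $j\to l$. The vectors along $a,c,d$ are unchanged. Both vectors along $b$ are negated, which matches the reversal of $b$.

Both constructions commute with deck transformations, so $\rho$ is unchanged. ∎

## 4. Proofs of Theorems 1 and 3

### 4.1 States

Let $M\in D(\gamma)$. Two dimers leave $p$, and each inner layer has total degree four. So there are exactly two dimers between any two consecutive layers.

Define the *state* $n_k\in\{0,1,2\}$ to be the number of dimers joining $r_k$ to the previous layer. Then $l_k$ sends $n_k$ dimers to the next layer, and $r_k$ sends $2-n_k$.

Fix $0<k<m$. Write $e=e_k$, $f=e_{k+1}$, $n=n_k$, $n'=n_{k+1}$, and let $c$ be the third side of $t_k$. The three edges between layers $k$ and $k+1$ have labels $e,f,c$. Their multiplicities are, respectively,
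$$(2-n',\ n,\ n'-n)\ \text{ at a left turn},\qquad (n',\ 2-n,\ n-n')\ \text{ at a right turn}. \tag{4}$$
So covers correspond bijectively to state sequences that weakly increase at left turns and weakly decrease at right turns (compare [MOZ2, §8]).

If $n_k=1$, two strands pass through layer $k$. Otherwise each vertex of that layer has both its dimers on the same side. Hence the cycles of $M$ correspond to the maximal runs $n_{i+1}=\dots=n_j=1$.

### 4.2 Transfer matrices

Put $\tau_0=1$, and choose signs $s_k$ with
$$s_{k+1}=s_k\tau_k\varepsilon_{k+1}.$$
One of the $s_k$ may be chosen freely. For $i<j$ we have
$$\tau_is_is_j=\operatorname{sg}(i,j). \tag{5}$$

For $k\ge1$, let $L_k,O_k,R_k$ be $s_k$ times the corner vectors of $t_k$ at $l_k$, at the vertex opposite $e_k$, and at $r_k$. These corners are in clockwise order. By (F2),
$$(L_{k+1},R_{k+1})=\begin{cases}(L_k,-O_k)&\text{at a left turn},\\(-O_k,R_k)&\text{at a right turn}.\end{cases}$$

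Drop the index $k$, and put $a=\langle L,O\rangle$, $b=\langle O,R\rangle$, $e=\langle R,L\rangle$ and $\omega=W(L,O,R)=s_kW_{t_k}$. For every $v\in V$, identities (2) and (3) give
$$\begin{aligned}
e\langle v,-O\rangle&=b\langle v,L\rangle+a\langle v,R\rangle+W(R,L,v)\,\omega/e,\\
e\,W(-O,L,v)&=a\,W(R,L,v)+\langle v,L\rangle\,\omega,\\
e\,W(R,-O,v)&=b\,W(R,L,v)-\langle v,R\rangle\,\omega .
\end{aligned} \tag{6}$$

Define a row vector, with entries indexed by $0,1,2$:
$$Z_k(v)=\big(\langle v,L_k\rangle,\ \ W(R_k,L_k,v)/\sqrt{e_k},\ \ \langle v,R_k\rangle\big).$$
Put $\varphi=s_k\theta_k$ and use the labels $e,f,c$ of (4). Then (6) says that $Z_{k+1}(v)=Z_k(v)N_k$, where
$$N_k=\frac1e\begin{pmatrix}e&\sqrt{ec}\,\varphi&c\\0&\sqrt{ef}&\sqrt{fc}\,\varphi\\0&0&f\end{pmatrix}\ \text{(left turn)},\qquad
N_k=\frac1e\begin{pmatrix}f&0&0\\ \sqrt{fc}\,\varphi&\sqrt{ef}&0\\c&-\sqrt{ec}\,\varphi&e\end{pmatrix}\ \text{(right turn)}.$$

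Comparing with (4) gives the following rule.

> **Rule.** The entry $(n,n')$ of $e_kN_k$ is zero if the transition is forbidden. Otherwise it is the product of the square roots of the labels of the two dimers between layers $k$ and $k+1$. This is multiplied by $\tau_ks_k\theta_k$ if a cycle opens in $t_k$, and by $s_k\theta_k$ if a cycle closes in $t_k$.

### 4.3 Proof of Theorem 1

The case $m=0$ is immediate. Otherwise, let $v,I,J$ be $s_0$ times the corner vectors of $t_0$ at $p,l_1,r_1$. By (F2), $(L_1,R_1)=(I,-J)$. If $a_0$ and $b_0$ are the sides $pl_1$ and $pr_1$, then (F1) gives
$$Z_1(v)=\big(a_0,\ \sqrt{a_0b_0}\,s_0\theta_0,\ b_0\big).$$
In the last triangle, the first line of (6) reads
$$\langle v,-O_m\rangle=Z_m(v)\cdot\frac1{e_m}\big(b,\ \sqrt{ab}\,s_m\theta_m,\ a\big)^{\mathsf T}. \tag{7}$$
So the Rule also describes the contributions of the first and last triangles.

Substitute $Z_m(v)=Z_1(v)N_1\cdots N_{m-1}$ in (7) and expand. There is one term for each cover. The two odd factors of each cycle are consecutive among the odd factors, and by (5) their product is $\operatorname{sg}(i,j)\theta_i\theta_j$.

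Thus $\langle v,-O_m\rangle$ equals the right side of Theorem 1. It is positive, so it equals $\lambda(p,q)$ by Proposition 7. ∎

### 4.4 Proof of Theorem 3

Apply Section 4.2 to the lifted curve, for $k\ge1$, and put $N=N_1\cdots N_m$. Since $s_{k+m}=hs_k$, we have $(L_{m+1},R_{m+1})=(h\rho(g)L_1,\,h\rho(g)R_1)$. Invariance of the forms gives
$$Z_1(\rho(g)^{-1}v)=Z_1(v)\,N\operatorname{diag}(h,1,h).$$

By the proof of Lemma 6, $Z_1$ is an invertible linear change of coordinates, with odd middle coordinate. Because of the spare odd generators, a supermatrix is determined by its action on $V$. The supertrace is invariant under conjugation, so
$$h\big(\operatorname{str}\rho(g)^{-1}+1\big)=N_{00}+N_{22}-h\,(N_{11}-1).$$

The constant sequence of 1's contributes $\prod_k\sqrt{e_{k+1}/e_k}=1$ to $N_{11}$. The other periodic state sequences correspond to $D^\circ(\gamma)$. Those with $n_1\ne1$ contribute $\operatorname{wt}(M)/\operatorname{cross}(\gamma)$, as in Section 4.3.

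In a remaining term of $N_{11}$, the first odd factor is a closing factor $s_j\theta_j$ and the last is an opening factor $\tau_is_i\theta_i$. The product between them is even. Moreover
$$-h\,(s_j\theta_j)(\tau_is_i\theta_i)=\tau_is_is_{j+m}\,\theta_i\theta_{j+m},$$
which is the weight of the cycle from $t_i$ to $t_{j+m}$.

This proves the formula with $g^{-1}$ in place of $g$. Reversing $\gamma$ changes neither $h$ nor the weights, so the formula also holds for $g$. ∎

## 5. Proof of Theorem 2

We compute the three vectors $u_{p_i}$ in coordinates attached to the three sides of $\Delta$, and then evaluate the trilinear form.

**Step 1: coordinates.** Write $\theta=\theta_\Delta$, and let $U_i$ be the corner vector of $\Delta$ at $o_i$. Put
$$\kappa_i=\sqrt{x_{i-1}x_{i+1}/x_i},\qquad u_i=U_i/\kappa_i .$$
Then $\kappa_{i-1}\kappa_{i+1}=x_i$ and $\kappa_1\kappa_2\kappa_3=\sqrt{x_1x_2x_3}$. Hence $\langle u_i,u_{i+1}\rangle=1$ and $W(u_1,u_2,u_3)=\theta$.

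If $\gamma_i$ is nontrivial, normalize its signs by $s_m=1$, and let $v_i=\pm u_{p_i}$ be the vector $v$ of Section 4.3. If $\gamma_i$ is trivial, put $v_i=U_{i+1}$. Define
$$\alpha_i=\langle v_i,u_{i-1}\rangle,\qquad\eta_i=W(u_{i+1},u_{i-1},v_i),\qquad\beta_i=\langle v_i,u_{i+1}\rangle .$$
Let $F_i(n)$ be the sum of $\operatorname{wt}^\circ(M)/\operatorname{cross}(\gamma_i)$ over all $M\in D(\gamma_i)$ with $n(M)=n$. We claim that
$$\big(F_i(0),F_i(1),F_i(2)\big)=\kappa_i\,(\alpha_i,\eta_i,\beta_i). \tag{8}$$

For trivial $\gamma_i$, both sides are $(x_{i-1},0,0)$. Otherwise $(L_m,O_m,R_m)=(U_{i-1},U_i,U_{i+1})$, and $n(M)$ is the last state. Since $s_m=1$, the opening factor of a cycle from $t_j$ through $o_i$ is $\operatorname{sg}(j,m)\theta_j$, by (5). By the Rule, the $F_i(n)$ are therefore the entries of
$$Z_m(v_i)=(\kappa_{i-1}\alpha_i,\ \sqrt{x_i}\,\eta_i,\ \kappa_{i+1}\beta_i)$$
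multiplied by $x_{i-1}/x_i$, $\sqrt{x_{i-1}x_{i+1}}/x_i$ and $x_{i+1}/x_i$ respectively. This gives (8).

**Step 2: a symmetric position.** Choose $w_1,w_2,w_3\in\mathbb R^2$ with $[w_i,w_{i+1}]=1$, and put $\zeta=\theta/3$. The vectors $(w_i,\zeta)$ have the same pairings and the same $W$ as the $u_i$. By Lemma 6 we may assume $u_i=(w_i,\zeta)$.

Put $z_i=w_{i-1}-w_{i+1}$. Then $[w_j,z_i]=1$ for $j\ne i$, and $[w_i,z_i]=-2$. For odd $\eta$ define
$$\nu_i(\eta)=(\zeta\eta\,z_i,\ \eta)\in V .$$
Then $\langle u_j,\nu_i(\eta)\rangle=0$ for $j\ne i$. Since $\zeta^2=0$, we also have
$$W(\nu_i(\eta),u_j,u_k)=[w_j,w_k]\,\eta\qquad\text{for all }j,k. \tag{9}$$
Comparing coordinates with respect to the pair $(u_{i+1},u_{i-1})$, as in Lemma 6, we obtain
$$v_i=\alpha_iu_{i+1}+\nu_i(\eta_i)-\beta_iu_{i-1}. \tag{10}$$

**Step 3: expansion.** Label the three summands of (10) by $0,1,2$, and expand $W(v_1,v_2,v_3)$ into 27 terms. The form $W$ is cyclically invariant, so it suffices to treat one term in each cyclic class.

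*No label 1.* The term 000 is $\alpha_1\alpha_2\alpha_3\theta$, and the term 222 is $-\beta_1\beta_2\beta_3\theta$. The other six terms repeat some $u_j$ and vanish.

*One label 1.* By (9), the terms 100, 102, 122, 120 are
$$\eta_1\alpha_2\alpha_3,\qquad \eta_1\alpha_2\beta_3,\qquad \eta_1\beta_2\beta_3,\qquad 0 .$$

*Two labels 1.* For $j=1,2$, the definition of $W$ gives
$$W(\nu_1(\eta_1),\nu_2(\eta_2),u_j)=\big([w_j,z_1]+[w_j,z_2]-2\big)\,\eta_1\eta_2\zeta=-\eta_1\eta_2\theta .$$
So the terms 110 and 112 are $-\eta_1\eta_2\alpha_3\theta$ and $\eta_1\eta_2\beta_3\theta$. In the rotations 101 and 121, the product $\eta_3\eta_1=-\eta_1\eta_3$ gives an extra sign.

*Three labels 1.* Since $\zeta^2=0$, this term is $-2\eta_1\eta_2\eta_3$.

These coefficients are exactly the table $K$. By (8),
$$W(v_1,v_2,v_3)=\frac1{\sqrt{x_1x_2x_3}}\sum_{n_1,n_2,n_3}K(n_1,n_2,n_3)\,F_1(n_1)F_2(n_2)F_3(n_3).$$
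Proposition 7 completes the proof. ∎

## 6. Proof of Theorem 4

### Part (a)

Sections 4 and 5 apply to any seed, so it suffices to prove membership in $\mathcal L_T$.

Use $W(R_k,L_k,v)$ as the middle coordinate of $Z_k$, without the square root. Then the initial values and all coefficients of the recursion (6) lie in $\mathcal L_T$. Hence so do $\lambda(p,q)$ and $\operatorname{str}\rho(g)$.

For the same reason, in Section 5, each $\eta_i$ lies in $\mathcal L_T$, and each of $\alpha_i,\beta_i,\theta$ lies in $(x_1x_2x_3)^{-1/2}\mathcal L_T$. Every term in Step 3 has an even number of factors of the second kind. So $W(p_1,p_2,p_3)\in\mathcal L_T$. ∎

### Part (b)

We first check that each $\mathcal L_T$ is free: it is a Laurent polynomial ring tensored with the exterior algebra on the $W_t$. By taking the part of lowest exterior degree in a relation, it suffices to know two facts:

* the bodies of the λ-lengths of $T$ are algebraically independent;
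* the degree-one parts of the $W_t$ are linearly independent over the analytic functions.

Both hold for the initial seed. By (1), a flip changes the bodies birationally, and changes two degree-one parts by a matrix whose determinant is the body of $\pm(ac+bd)/e^2$. So both hold for all seeds.

Call a set $D$ of compatible arcs a *dissection* if it cuts $S$ into triangles and quadrilaterals. Let $\lambda_D$ be the product of its λ-lengths.

**Lemma 8.** *For every dissection $D$, we have $\mathcal U\subseteq\mathcal A[\lambda_D^{-1}]$.*

*Proof.* Let $Q_1,\dots,Q_r$ be the quadrilaterals. Let $Q_i$ have sides $a_i,b_i,c_i,d_i$ and diagonals $e_i,f_i$. Put $T=D\cup\{e_1,\dots,e_r\}$.

Grade $\mathcal L_T$ by $\mathbb Z^r$, with standard basis $\mathbf 1_i$. Give $e_i$ degree $2\cdot\mathbf 1_i$, give the two $W_t$ in $Q_i$ degree $\mathbf 1_i$, and give all other generators degree 0. The grading extends to the subring $\widehat{\mathcal L}\subset\Lambda$ obtained by inverting the degree-zero elements $a_ic_i+b_id_i$.

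By (1), $f_i$ is an invertible element of $\widehat{\mathcal L}$ of degree $-2\cdot\mathbf 1_i$. The two new $W$'s have degree $-\mathbf 1_i$. So $\mathcal L_{T'}$ is a graded subring of $\widehat{\mathcal L}$ for each of the $2^r$ triangulations $T'\supseteq D$. Hence each homogeneous component of an element of $\mathcal U$ lies in all these $\mathcal L_{T'}$.

Take a component of degree $(\delta_1,\dots,\delta_r)$. Choose $T'$ to contain $e_i$ if $\delta_i\ge0$ and $f_i$ otherwise. Expand the component in monomials of $\mathcal L_{T'}$.

In each monomial, the factor belonging to $Q_i$ has the form $z^nW_t^{j}W_{t'}^{k}$. Here $z$ is the chosen diagonal, $j,k\in\{0,1\}$, and $2n+j+k=|\delta_i|\ge0$. So either $n\ge0$, or the factor is
$$W_tW_{t'}/z=\pm(e_if_i-a_ic_i-b_id_i).$$
In both cases it lies in $\mathcal A$. The remaining factors lie in $\mathcal A[\lambda_D^{-1}]$. ∎

Let $\mathcal A_0$ be the even part of $\mathcal A$. It is a commutative ring.

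**Lemma 9.** *For every maximal ideal $\mathfrak m\subset\mathcal A_0$, there is a dissection $D$ with $\lambda_D\notin\mathfrak m$.*

*Proof.* Call an arc or boundary segment *good* if its λ-length is not in $\mathfrak m$. Boundary segments are good, since their λ-lengths are units.

In any quadrilateral, $ef-ac-bd$ has square zero by (1), so it lies in $\mathfrak m$. Therefore, if the opposite sides $a$ and $c$ are good, then $e$ or $b$ is good. We use this to cut $S$ repeatedly along good arcs.

Suppose the current surface is connected, is not a disc, and has at least two boundary segments, all good. Choose distinct boundary segments $a,c$ and a nonseparating simple path joining their midpoints. If there are several boundary components, join two of them. Otherwise run the path through a handle.

A neighbourhood of $a$, $c$ and the path is a quadrilateral with opposite sides $a,c$. Its other sides and its diagonals are obtained by sliding the ends of the path, so they are nonseparating arcs. One of them is good, and we cut along it. The surface stays connected, its boundary segments are all good, and its Euler characteristic increases. After finitely many cuts we reach a polygon.

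In a polygon with at least five sides, all good, take consecutive vertices $1,2,3,4$. The sides 12 and 34 are good, so one of the diagonals 13 and 14 is good. Cut along it, and continue until all pieces are triangles or quadrilaterals. The arcs used form the required dissection. ∎

Now let $u\in\mathcal U$, and consider the ideal $\{z\in\mathcal A_0: zu\in\mathcal A\}$. By Lemma 8 it contains a power of every $\lambda_D$. By Lemma 9 it lies in no maximal ideal. So it contains 1, and $u\in\mathcal A$. Together with part (a), this proves $\mathcal A=\mathcal U$. ∎

## 7. Proof of Theorem 5

For an interior edge $e$, put $y_e=ac/bd$ in the notation of (1). This does not depend on the orientation of $e$. By (4) and the end cases,
$$x(M)=x(M_0)\prod_k y_{e_k}^{\,n_k/2}, \tag{11}$$
where $M_0$ is the cover with all states 0.

The $y_e$ are the classical exponential shear coordinates. On an unpunctured surface they take arbitrary positive values: glue ideal triangles with any shears, and choose any horocycles. So the monomials $y_e$ are multiplicatively independent.

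### Part (a)

In a polygon, each diagonal is crossed at most once by $\gamma$, and at most once by $\gamma_1,\gamma_2,\gamma_3$ together. By (11), distinct terms have distinct monomials. So there is no cancellation.

The set of odd variables in a term determines its cycles: pair those triangles consecutively along the path. It therefore determines the sign in Theorem 1.

In Theorem 2, pair the triangles other than $\Delta$ along each $\gamma_i$, starting from $p_i$. One is left over exactly when $n(M_i)=1$. So the odd variables determine all cycle signs and the positions of the 1's in the argument of $K$.

If some $\gamma_i$ is trivial, then $n(M_i)=0$. The table shows that a nonzero value of $K$ then depends only on the positions of the 1's. So $W$ is sign-coherent.

If no $\gamma_i$ is trivial, the covers with all states 0 and with all states 2 contribute with opposite signs to the coefficient of $\theta_\Delta$. By the uniqueness of $\Delta$, this case occurs exactly when some triangle of $T$ strictly interlaces $p_1,p_2,p_3$. ∎

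### Part (b)

Let $s\ne t$ be triangles of $T$. A *passage* of $\gamma$ for $(s,t)$ is a pair $i<j$ such that $t_i,t_j$ project to $s,t$ in some order. Its *sign* is $\operatorname{sg}(i,j)$ if $t_i$ projects to $s$, and $-\operatorname{sg}(i,j)$ otherwise. Its *class* is the set of edges of $T$ occurring an odd number of times among $e_{i+1},\dots,e_j$.

Only covers with one cycle contribute to the coefficient of $\theta_s\theta_t$. Each passage is realized by such a cover: extend its run of 1's on each side by a constant sequence of 0's or 2's, as the turn requires. All covers realizing a passage contribute with its sign. By (11), passages of different classes give different monomials.

It therefore suffices to find a pair of triangles with two classes of passages, one class having only positive signs and the other only negative signs.

Since $S$ is not a disc, the dual graph of $T$ has a simple cycle. It has no loops, because there are no self-folded triangles. Both left and right turns occur along any simple cycle, since otherwise the cycle would surround a puncture.

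Gluing the triangles of a simple cycle along its edges gives an annulus whose interior embeds in $S$. A path joining the two boundary circles of this annulus is homotopic to a simple arc. Let $h=\prod\varepsilon_k\tau_k$, taken around the chosen cycle.

**Case 1: some simple cycle has length $m\ge3$.** Choose triangles $s,t$ on it with the same turn, and a triangle $u$ with the opposite turn. Name them so that they occur in the cyclic order $s,u,t$.

Let $\gamma$ start in $s$, follow the cycle, and end on its second visit to $u$. It visits $s,u,t,s,u$ at times $0<i<j<m<m+i$. Since $s$ and $u$ have opposite turns, $\gamma$ joins the two boundary circles of the annulus. So it is simple.

Suppose $h=1$. The passages for $(s,t)$ are $(0,j)$ and $(j,m)$, and they have different classes. We have
$$\operatorname{sg}(0,j)\operatorname{sg}(j,m)=h\tau_j\tau_m=1 .$$
The second passage runs from $t$ to $s$, so their signs are opposite.

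Suppose $h=-1$, and put $\varsigma=\operatorname{sg}(0,i)$. There are four passages for $(s,u)$. The passages $(0,i)$ and $(m,m+i)$ have the same class and have sign $\varsigma$. The passages $(0,m+i)$ and $(i,m)$ have the complementary class in the cycle. Their signs are $h\varsigma$ and $-h\tau_i\tau_m\varsigma$, both equal to $-\varsigma$.

**Case 2: every simple cycle has length 2.** Let $s,u$ be the triangles of such a cycle. Since $S$ is not the annulus with two marked points, we may assume that the third side of $s$ is interior. It leads to a triangle $w$, and $w\ne u$ because $S$ has boundary.

Let $\gamma$ pass through $w,s,u,s,u$ at times $0,\dots,4$. It joins the two boundary circles of the annulus formed by $s,u,w$, so it is simple.

The two visits to $s$ have the same exit and different entrances, so $\tau_1=-\tau_3$. Also $\varepsilon_4=\varepsilon_2$ and $h=\varepsilon_2\varepsilon_3\tau_2\tau_3$. Hence
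$$\operatorname{sg}(0,3)=-h\operatorname{sg}(0,1),\qquad\operatorname{sg}(0,4)=h\operatorname{sg}(0,2).$$
Each of the pairs $(w,s)$ and $(w,u)$ has exactly two passages, and their classes differ. Use $(w,s)$ if $h=1$ and $(w,u)$ if $h=-1$.

In both cases $\gamma$ was chosen independently of the orientation of $T$. ∎

### Part (c)

Here the two triangles alternate along every path, and so do the turns. If $h=1$, then $\varepsilon_{k+1}=-\varepsilon_k$ and $\operatorname{sg}(i,j+2)=\operatorname{sg}(i,j)$. So all passages have the same sign. There are only two odd variables, so every λ-length is sign-coherent. ∎
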